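\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\def\p{\partial}
\def\vp{\varphi}
\def\QQ{\mathbb{Q}}
\def\cI{\mathcal{I}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\fm{\mathfrak{m}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\def\pf{\par\medskip\noindent$\blacktriangleright$\ }
\def\qed{\hfill$\blacksquare$\par\medskip}

\title{A bracket criterion and complete systems\\ of gauge invariants for LPDOs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider linear partial differential operators of any order $n\ge2$, in any number of variables, with a prescribed principal symbol over a differential field. We prove that three properties are equivalent: the polynomial gauge invariants are finitely generated; they decide gauge equivalence; the polar vector fields of the symbol satisfy H\"ormander's bracket condition. Under this condition we find generators, all relations, and a sharp lower bound for the size of a complete system. For arbitrary operators we construct a complete hierarchy of rational invariants. In two variables we obtain a basis of invariants for every order and all multiplicities of characteristic roots, which answers two questions of Kartashova.
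\end{abstract}

\section{Introduction}

The functions $c-ab-a_x$ and $c-ab-b_y$, called the Laplace invariants of the operator
\begin{equation}\label{Lap}
\p_x\p_y+a\p_x+b\p_y+c,
\end{equation}
are preserved by the gauge transformations $A\mapsto e^{-\vp}Ae^{\vp}$. They solve the equivalence problem for this class.

\paragraph{Theorem 1 (classical)} On a simply connected domain, the Laplace invariants determine the operator (\ref{Lap}) up to a gauge transformation.

\medskip
Kartashova \cite{K} attached a hierarchy of invariants to a bivariate linear partial differential operator (LPDO) of any order. They are the leading coefficients of remainders in BK-factorization \cite{BK}, and each one needs a simple characteristic root. They do not determine the operator \cite[Example 2]{K}. She asked for a basis of invariants and for a full analog of Theorem 1.

Several complete systems have been found since. Bivariate operators of order three were treated by Shemyakova and Winkler \cite{SW}, and those of orders two and three by Shemyakova and Mansfield \cite{SM} with moving frames. Athorne and Yilmaz \cite{AY} constructed invariants for the leading term $\p_1\cdots\p_d$. Lychagin and Yumaguzhin \cite{LY} classified operators in line bundles under regularity assumptions on the symbol. The closest work is that of Hobby and Shemyakova \cite{HS}. They obtain a complete system, in any order and dimension, for classes which are ``maximally generated'', ``approximately flat'' and ``framed''. These conditions are sufficient. Here we give a necessary and sufficient condition for the polynomial invariants to be complete, and we also solve the equivalence problem when it fails.

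Fix a nonzero form $\sigma=\sum_{|\alpha|=n}\sigma_\alpha\xi^\alpha$ in $d$ variables, with $n\ge2$, and consider all operators
\begin{equation}\label{A}
A=\sum_{|\alpha|=n}\sigma_\alpha\p^\alpha+\sum_{|\alpha|<n}a_\alpha\p^\alpha .
\end{equation}
There are $N=\binom{n+d-1}{d}$ coefficients $a_\alpha$. Let $\cI_\sigma$ be the algebra of gauge invariant polynomials in the $a_\alpha$ and their derivatives. The \emph{polar fields} of $\sigma$ are
\[
X_\beta=\sum_{j=1}^d(\beta_j+1)\,\sigma_{\beta+e_j}\,\p_j,\qquad|\beta|=n-1,
\]
where $e_j$ is the $j$-th unit vector. We say that $\sigma$ satisfies the \emph{bracket condition} if each $\p_j$ is a linear combination of the $X_\beta$ and their iterated Lie brackets, as in H\"ormander's theorem \cite{H}. Our main result is the following.

\paragraph{Theorem 2} Let the coefficients of $\sigma$ lie in a differential field $K$ of characteristic zero. The following are equivalent:
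\begin{itemize}
\item[(a)] $\sigma$ satisfies the bracket condition;
\item[(b)] $\cI_\sigma$ is finitely generated as a differential $K$-algebra;
\item[(c)] $\cI_\sigma$ is a complete system of invariants.
\end{itemize}
Suppose that they hold. For $d\le2$ the algebra $\cI_\sigma$ has $N-1$ free generators, and no complete subset of it is smaller. For $d\ge3$ every complete subset has at least $N$ members, and $N$ generators suffice if $K$ contains a nonconstant element.

\medskip
For comparison, suppose that all monomials of degree $n$ occur in $\sigma$. Then (\ref{A}) is one of the maximally generated classes of \cite{HS}. The hypotheses made there require the $X_\beta$ to span without brackets, and the resulting system has $N-d+\binom d2$ nontrivial members. Algebras of polynomial differential invariants without finite generating sets are known for other group actions \cite{KL,KS}; Theorem 2 determines exactly when this happens for the classes (\ref{A}).

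Section 2 treats symbols with the bracket condition, over arbitrary coefficient rings. Section 3 finishes the proof of Theorem 2 and gives an exact criterion for holomorphic coefficients. In Section 4 we construct a complete hierarchy for every LPDO, and bases in the bivariate case. Section 5 contains examples, among them an analog of Theorem 1 for Tricomi operators, and Section 6 is a summary.

\section{Polynomial invariants and polar operators}

All differential rings are commutative $\QQ$-algebras with commuting derivations $\p_1,\dots,\p_d$. Let $K$ be such a ring containing the $\sigma_\alpha$, and let $R=K\{a_\alpha:|\alpha|<n\}$ be the ring of differential polynomials. Generators are always meant in the differential sense. They are \emph{free} if they and all their derivatives are algebraically independent over $K$. Free generators stay free under invertible $K$-linear changes, and when a differential polynomial in the others is added to one of them.

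Call $u=(u_1,\dots,u_d)$ \emph{closed} if $\p_iu_j=\p_ju_i$. Then $\p_i\mapsto\p_i+u_i$ defines an automorphism $A\mapsto A^u$ of the ring of operators, and $A^{d\vp}=e^{-\vp}Ae^\vp$. For $X=\sum X^j\p_j$ put $\pair Xu=\sum X^ju_j$. For closed $u$,
\begin{equation}\label{closed}
X^u=X+\pair Xu,\qquad \pair{[X,Y]}u=X\pair Yu-Y\pair Xu .
\end{equation}
The polar fields themselves are counted among their iterated brackets.

\paragraph{Definition} An operator $P\in R[\p]$ is a \emph{covariant} if $P(A^{d\vp})=P(A)^{d\vp}$ for a differential indeterminate $\vp$. The covariants of order zero are the \emph{polynomial invariants}; they form $\cI_\sigma$. Operators $A,\tilde A$ over a field are \emph{equivalent} if $\tilde A=A^u$ for a closed $u$ over some differential extension field. If $K$ is a field, a system of invariants is \emph{complete} if any two operators (\ref{A}) over an extension field of $K$ on which it takes the same values are equivalent.

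\medskip
Only derivatives of $\vp$ enter the identity defining a covariant. Hence it holds with any closed $u$ in place of $d\vp$. Covariants form a ring containing $K$, and their coefficients of highest order are invariants.

For an operator $M=\sum_{|\alpha|\le k}m_\alpha\p^\alpha$, $k\ge1$, define the \emph{polar operators}
\[
P_\beta(M)=X_\beta(M)+m_\beta,\qquad X_\beta(M)=\sum_j(\beta_j+1)m_{\beta+e_j}\p_j,\qquad|\beta|=k-1 .
\]
For the leading term $\p_1\cdots\p_d$, such operators and noncommutative polynomials in them are used in \cite{AY}. We identify vector fields with linear forms in $\xi$.

\paragraph{Lemma 1} (i) $P_\beta(M^u)=P_\beta(M)^u$. (ii) Over a field, the form $\mu=\sum_{|\alpha|=k}m_\alpha\xi^\alpha$ is a polynomial in the linear forms $X_\beta(M)=\frac1{\beta!}\p_\xi^\beta\mu$.

\pf We have $(\p+u)^\alpha=\p^\alpha+\sum_j\alpha_ju_j\p^{\alpha-e_j}$ up to terms of order at most $|\alpha|-2$. So $\mu$ is unchanged and $m_\beta$ increases by $\pair{X_\beta(M)}u$, which is (i).

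The span of the derivatives of order $k-1$ of $\mu$ does not depend on the linear coordinates. Choose them so that this span has the basis $\xi_1,\dots,\xi_r$. A monomial $\xi^\alpha$ of $\mu$ with $\alpha_j>0$ gives a nonzero coefficient of $\xi_j$ in $\p_\xi^{\alpha-e_j}\mu$. Hence $j\le r$, which is (ii). \qed

The next lemma is the familiar axial gauge, applied to jets.

\paragraph{Lemma 2} Let $I,\theta_1,\dots,\theta_d\in R$ and let $c$ be a tuple of elements of $R$. Suppose that $I=\Psi(c,\theta+d\vp)$ in $R\{\vp\}$, where $\Psi$ is a differential polynomial over $K$. Then $I$ is a differential polynomial over $K$ in $c$ and the $F_{ij}=\p_i\theta_j-\p_j\theta_i$.

\pf For $\gamma\ne0$ let $i(\gamma)$ be the least $i$ with $\gamma_i>0$. The $\p^\gamma\vp$ are algebraically independent over $R$, so we may substitute $\p^\gamma\vp\mapsto-\p^{\gamma-e_{i(\gamma)}}\theta_{i(\gamma)}$. Consider an argument $\p^\delta(\theta_j+\p_j\vp)$ of $\Psi$ and put $i=i(\delta+e_j)$. It becomes $0$ if $i=j$, and $\p^{\delta-e_i}F_{ij}$ otherwise. \qed

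Assume now the bracket condition over $K$. An iterated commutator of the covariants $P_\beta(A)=X_\beta+a_\beta$ is a covariant whose first order part is the corresponding bracket of the $X_\beta$. Taking $K$-linear combinations, we obtain covariants
\[
\nabla_i=\p_i+\theta_i,\qquad \theta_i(A^u)=\theta_i(A)+u_i,\qquad i=1,\dots,d.
\]
The $\theta_i$ involve only the $a_\beta$ with $|\beta|=n-1$. Put $\nabla^\alpha=\nabla_1^{\alpha_1}\cdots\nabla_d^{\alpha_d}$ and define $c_\alpha,F_{ij}\in R$ by
\begin{equation}\label{exp}
A=\sum_{|\alpha|=n}\sigma_\alpha\nabla^\alpha+\sum_{|\alpha|<n}c_\alpha\nabla^\alpha,\qquad F_{ij}=\p_i\theta_j-\p_j\theta_i .
\end{equation}
When no brackets are needed, this is essentially the known construction of \cite{HS,LY}.

\paragraph{Theorem 3} Let $\sigma$ satisfy the bracket condition over a differential ring $K$.
\begin{itemize}
\item[(i)] The $c_\alpha$ and $F_{ij}$ generate $\cI_\sigma$. They agree on operators $A,\tilde A$ over a differential $K$-algebra $K'$ if and only if $\tilde A=A^u$ for a closed $u$ over $K'$. This $u$ is unique.
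\item[(ii)] Let $n\ge3$, or let $K$ be a field. Then $R$ has free generators $\eta_1,\dots,\eta_d$, $J_1,\dots,J_{N-d}$ such that the $J_k$ are invariants and $\eta(A^u)=\eta(A)+u$. The algebra $\cI_\sigma$ is generated by the $J_k$ and the $G_{ij}=\p_i\eta_j-\p_j\eta_i$, $i<j$. All relations between them follow from
\begin{equation}\label{Bi}
\p_iG_{jk}-\p_jG_{ik}+\p_kG_{ij}=0,\qquad i<j<k.
\end{equation}
In particular, for $d\le2$ these are $N-1$ free generators.
\end{itemize}

\pf (i) The expansion (\ref{exp}) is unique, so the $c_\alpha$ are invariants. So are the $F_{ij}$. The operator $A^{d\vp}$ is obtained from (\ref{exp}) by replacing $\theta$ with $\theta+d\vp$. Hence Lemma 2 applies to every invariant. If the $c_\alpha$ and $F_{ij}$ agree on $A$ and $\tilde A$, then $u=\theta(\tilde A)-\theta(A)$ is closed and $\tilde A=A^u$ by (\ref{exp}). The transformation law of $\theta$ allows no other $u$.

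(ii) For $|\alpha|\le n-2$, the difference $c_\alpha-a_\alpha$ involves only the $a_\gamma$ with $|\gamma|>|\alpha|$. So the $a_\beta$ with $|\beta|=n-1$ and the $c_\alpha$ with $|\alpha|\le n-2$ are free generators of $R$.

If $n\ge3$, the $c_{e_i}$ are among these generators. Replace $c_{e_i}$ by $\eta_i=c_{e_i}+\theta_i$, and then replace each $a_\beta$ by the invariant $a_\beta-\pair{X_\beta}\eta$. This gives the required generators.

Now let $K$ be a field. There are $s=\binom{n+d-2}{d-1}\ge d$ polar operators. An invertible $K$-linear change turns them into operators $Y_k+p_k$, $k\le\rho$, with independent fields $Y_k$, and invariants $f_{\rho+1},\dots,f_s$. Use the $p_k$ and $f_k$ as generators in place of the $a_\beta$. The span of the iterated brackets of a family of fields is the least subspace containing the family and closed under brackets. So there are iterated commutators $Y_k+p_k$, $\rho<k\le d$, of the first $\rho$ operators such that $Y_1,\dots,Y_d$ is a basis. The new $p_k$ involve only $p_1,\dots,p_\rho$. For $\rho<k\le d$ replace $f_k$ by $f_k+p_k$. Now $d$ generators change by $\pair{Y_1}u,\dots,\pair{Y_d}u$ and the others are invariant. Inverting the matrix of the $Y_k$ gives $\eta$.

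In both cases the $J_k$ and $G_{ij}$ generate $\cI_\sigma$ by Lemma 2. The derivatives of the $G_{ij}$ are $\QQ$-linear forms in the independent variables $\p^\delta\eta_i$. Hence all relations follow from the $\QQ$-linear relations between these forms. The latter are the syzygies of the vectors $\p_ie_j-\p_je_i$ over $\QQ[\p_1,\dots,\p_d]$. By exactness of the Koszul complex they are generated by (\ref{Bi}). \qed

For $K=C^\infty(\Omega)$ the bracket condition holds as soon as finitely many brackets span at every point, since their $d\times m$ matrix $E$ has the right inverse $E^*(EE^*)^{-1}$. Thus Theorem 3 applies on domains where characteristic roots collide and the type of the operator changes.

To count invariants we use linearization. Given a system of free generators of $R$ and one of its members $z$, put
\[
\ell_z(f)=\sum_\delta\frac{\p f}{\p(\p^\delta z)}\,\p^\delta .
\]
This map is additive and satisfies
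\begin{equation}\label{lin}
\ell_z(K)=0,\quad \ell_z(fg)=f\ell_z(g)+g\ell_z(f),\quad \ell_z(\p_if)=\p_i\circ\ell_z(f).
\end{equation}

\paragraph{Lemma 3} Let $K$ be a field and let the bracket condition hold. If $I_1,\dots,I_m\in\cI_\sigma$ form a complete system, then $m\ge N-1$, and $m\ge N$ for $d\ge3$. If $d\ge3$ and $K$ contains a nonconstant element, then $\cI_\sigma$ has $N$ generators.

\pf Let $\cF$ be the fraction field of $R$, and let $\cF_0$ be the differential subfield generated by $K$ and the $I_k$. We claim that $\cI_\sigma\subset\cF_0$. Otherwise take an invariant $I\notin\cF_0$. The ring $\cF\otimes_{\cF_0}\cF$ is reduced, so one of its minimal primes misses the nonzero element $I\otimes1-1\otimes I$. In a differential $\QQ$-algebra minimal primes are differential ideals. We obtain two embeddings of $\cF$ in a differential field which agree on $\cF_0$ and differ on $I$. The two images of $A$ contradict completeness.

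Put $\cD=\cF[\p]$, and let $\ell:\cF\to\cD^N$ be the linearization with respect to all the generators $\eta,J$. By (\ref{lin}), the left module $E$ spanned by $\ell(\cF_0)$ is generated by the $m$ elements $\ell(I_k)$. By the claim it is also generated by the $\ell(J_k)$ and $\ell(G_{ij})$. Thus $E=\cD^{N-d}\oplus Z$, where $Z\subset\cD^d$ is generated by the vectors $\p_ie_j-\p_je_i$.

The ring $\cD$ is a free right $\QQ[\p]$-module. So the Koszul complex gives a free resolution of the left module $\cF=\cD/\sum\cD\p_i$. In particular the sequence
\[
0\to Z\to\cD^d\to\cD\to\cF\to0
\]
is exact. Since $\cD$ is an Ore domain, ranks are defined and additive, and $E$ has rank $N-1$. Hence $m\ge N-1$. If $m=N-1$, the kernel of $\cD^m\to E$ is torsion free of rank zero, so $E$ is free and $Z$ is projective. For $d\ge3$ this implies $\mathrm{Ext}^d_\cD(\cF,\cD)=0$. But the Koszul resolution gives $\mathrm{Ext}^d_\cD(\cF,\cD)=\cD/\sum\p_i\cD\ne0$.

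For the last statement we use a Wronskian argument, in the spirit of Kolchin's primitive element theorem \cite{Ko}. Renumber the derivations so that $\p_1x\ne0$ for some $x\in K$. List the $G_{ij}$ with $2\le i<j$ as $H_0,\dots,H_t$ and put $\Phi=\sum x^kH_k$. Let $\mathcal J$ be the algebra generated by the $N$ invariants
\[
J_1,\dots,J_{N-d},\quad G_{12},\dots,G_{1d},\quad\Phi .
\]
By (\ref{Bi}), $\p_1H_k\in\mathcal J$. Differentiating $\Phi$, we get $\sum_k\p_1^l(x^k)H_k\in\mathcal J$ for $0\le l\le t$. The determinant of this system is $(\p_1x)^{t(t+1)/2}\prod_{k\le t}k!\ne0$. So all $H_k$ lie in $\mathcal J$, and $\mathcal J=\cI_\sigma$. \qed

\section{Invariants for degenerate symbols}

Let $K$ be a field and let $V\subset\bigoplus K\p_j$ be a subspace of dimension $r$ closed under brackets. After renumbering the derivations, its reduced echelon basis is
\begin{equation}\label{T}
T_i=\p_i+\sum_{j>r}t_{ij}\p_j,\qquad i=1,\dots,r.
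\end{equation}
The $T_i$ commute, because $[T_i,T_k]$ lies in $V$ and does not contain $\p_1,\dots,\p_r$. We need an algebraic form of the Frobenius theorem.

\paragraph{Lemma 4} Let $v_1,\dots,v_r\in K$ satisfy $T_iv_k=T_kv_i$. Then the system $T_i\vp=v_i$ has a solution in a differential extension field, with $\p_d\vp\ne0$ if $r<d$.

\pf Let $\p^\mu$ run over the monomials in $\p_{r+1},\dots,\p_d$. The operators $\p^\mu T^\nu$ form a $K$-basis of $K[\p]$, as their symbols show. So $K\{\vp\}$ is the polynomial ring in the $\p^\mu T^\nu\vp$. For $\nu\ne0$ the element $v_\nu=T^{\nu-e_i}v_i$ is the same for all $i$ with $\nu_i>0$. The differential ideal of the system is therefore the ideal generated by the $\p^\mu T^\nu\vp-\p^\mu v_\nu$, $\nu\ne0$. The quotient is the polynomial ring in the $\p^\mu\vp$, and we take its fraction field. \qed

In the next two lemmas $V$ is the span of the iterated brackets of the polar fields of $\sigma$, and the bracket condition fails. Thus $1\le r<d$. By Lemma 1, $\sigma$ is a form $\tau$ in the symbols of the $T_i$. Hence $A_0=\tau(T)$, with coefficients written on the left, belongs to the class (\ref{A}). By Lemma 4 there is an element $y$ of an extension field $L$ with $T_iy=0$ and $\p_dy\ne0$. Then
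\begin{equation}\label{stab}
A_0^{\,t\,dy}=A_0\qquad\text{for all }t\in\QQ .
\end{equation}

\paragraph{Lemma 5} The operators $A_0$ and $A_0+1$ are not equivalent, but all polynomial invariants agree on them.

\pf Suppose $A_0^u=A_0+1$. The terms of order $n-1\ge1$ give $\pair{X_\beta}u=0$. By (\ref{closed}), $\pair{T_i}u=0$ for all $i$. So $A_0^u=A_0$, a contradiction.

Put $Y=(\p_dy)^{-1}\p_d$. For rational $\varepsilon\ne0$, the form $u=\varepsilon^{-1}dy$ takes $A_0+\varepsilon Y$ to $A_0+\varepsilon Y+1$. So $I(A_0+\varepsilon Y)=I(A_0+\varepsilon Y+1)$ for $I\in\cI_\sigma$. Both sides are polynomials in $\varepsilon$, and therefore they agree at $\varepsilon=0$. \qed

\paragraph{Lemma 6} The algebra $\cI_\sigma$ is not finitely generated.

\pf Write $A=A_0+\sum_{|\alpha|<n}b_\alpha\p^\alpha$, so that the $b_\alpha$ are free generators of $R$. Let $\fm_q$ be the ordinary ideal generated by the $\p^\delta b_\alpha$ with $|\delta|<q$. The union $\fm$ of the $\fm_q$ is a differential ideal. Fix $\gamma$ with $|\gamma|=n-2$ and put $\ell=\ell_{b_\gamma}$.

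\emph{Step 1. For $I\in\cI_\sigma$, the coefficients of $\ell(I)$ lie in $\fm$.}
Let $I'$ be the part of $I$ which is linear in the $\p^\delta b_\alpha$. Let $z$ be a differential indeterminate, and let $B$ be an operator of order at most $n-1$ over the field $L\langle z\rangle$. By (\ref{stab}),
\[
I(A_0+\varepsilon B^{t\,dy})=I(A_0+\varepsilon B),\qquad\varepsilon,t\in\QQ .
\]
Since $B^{t\,dy}=B+t[B,y]+O(t^2)$, the coefficient of $\varepsilon t$ gives $I'([B,y])=0$. On symbols, $B\mapsto[B,y]$ is the derivative in $\xi$ along the nonzero vector $dy$. This derivative maps the forms of each positive degree onto the forms of the preceding degree. By induction on the order, every operator of order at most $n-2$ is of the form $[B,y]$. Hence $I'(z\p^\gamma)=0$. So $I'$ contains no $\p^\delta b_\gamma$, which is the assertion.

\emph{Step 2. If $\cI_\sigma$ is finitely generated, there is a $q$ such that, for every $I\in\cI_\sigma$, the coefficients of highest order of $\ell(I)$ lie in $\fm_q$.}
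Every element of $R[\p]$ can be written uniquely as $\sum\p^\delta\circ g_\delta$, with coefficients on the right. Those with all $g_\delta\in\fm_q$ form a left ideal $\Lambda_q$. Since $\fm$ is differential, Step 1 shows that each $\ell(I)$ lies in some $\Lambda_q$. Choose one $q$ for a finite set of generators. By (\ref{lin}), $\ell(\cI_\sigma)\subset\Lambda_q$. It remains to note that the left and right coefficients of highest order coincide.

\emph{Step 3. No such $q$ exists.}
Combinations of iterated commutators of the polar operators give covariants $\nabla_i=T_i+p_i$, $i\le r$, where the $p_i$ do not involve $b_\gamma$. Consider the covariant
\[
M=A-\tau(\nabla)=\sum b_\alpha\p^\alpha+M',\qquad M'=\tau(T)-\tau(\nabla).
\]
The operator $M'$ is a combination of the $T^\nu$ with $|\nu|\le n-1$, and its coefficients do not involve $b_\gamma$. Its symbol of degree $n-1$ is a form in the $T_i$, so $X_\gamma(M')\in RV$. Define covariants
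\[
Z_0=P_\gamma(M),\qquad Z_{k+1}=[\nabla_1,Z_k],
\]
and write $Z_k=W_k+z_k$, with a vector field $W_k$ and $z_k\in R$. Then $W_{k+1}=[T_1,W_k]$ and $z_{k+1}=T_1z_k-W_kp_1$. Neither the $W_k$ nor $z_0-b_\gamma$ involve $b_\gamma$. Therefore
\begin{equation}\label{zk}
\ell(z_k)=T_1^k .
\end{equation}

Write $W_k\equiv\sum_{j>r}w_{jk}\p_j$ modulo $RV$. Since $[T_1,RV]\subset RV$, we have
\begin{align*}
w_{j0}&=(\gamma_j+1)b_{\gamma+e_j}-\sum_{i\le r}(\gamma_i+1)t_{ij}b_{\gamma+e_i},\\
w_{j,k+1}&=T_1w_{jk}-\sum_{l>r}(\p_lt_{1j})\,w_{lk}.
\end{align*}
The $w_{j0}$ are independent linear forms in the $b_\alpha$. Each $w_{jk}$ is a linear form equal to $T_1^kw_{j0}$ up to derivatives of order less than $k$. So the $w_{jk}$ with $k\ge q$ are linearly independent modulo the derivatives of order less than $q$. They are thus algebraically independent in $R/\fm_q$. With $s=d-r$, it follows that
\[
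\Delta=\det(w_{jk})_{r<j\le d,\ q\le k<q+s}\notin\fm_q .
\]

Form the square matrix whose rows are the coefficients of $\p_1,\dots,\p_d,1$ in the $d+1$ covariants
\[
\nabla_1,\dots,\nabla_r,\ Z_q,\dots,Z_{q+s}.
\]
A gauge transformation adds a combination of the first $d$ columns to the last one. So the determinant $I$ is a polynomial invariant. Expanding it along the last column and using (\ref{zk}), we find
\[
\ell(I)=\Delta\,T_1^{q+s}+\text{terms of lower order}.
\]
The coefficient of $\p_1^{q+s}$ is $\Delta\notin\fm_q$, as required. \qed

Theorem 3 and Lemmas 3, 5 and 6 together prove Theorem 2. The same method applies when the symbol is not fixed.

\paragraph{Corollary 1} Let $n,d\ge2$, and let all coefficients of $A=\sum_{|\alpha|\le n}a_\alpha\p^\alpha$ be differential indeterminates over $\QQ$. The algebra of polynomial gauge invariants of $A$ is not finitely generated.

\pf Take $A_0=\p_1^n$, $y=x_d$ and $\gamma=(n-1)e_2$, and let $b_\alpha$ run over $|\alpha|\le n$. Steps 1 and 2 remain valid, since $B$ may now have order $n$. In Step 3 take $\nabla_1=P_{(n-1)e_1}(A)=X+p$ and $Z_0=P_\gamma(A)$. Let $I$ be the determinant of $\nabla_1,Z_q,\dots,Z_{q+d-1}$. As before, $\ell(I)=\Delta X^{q+d-1}$ up to lower order terms, with $\Delta=\det(X,W_q,\dots,W_{q+d-2})$. Evaluate on the jet at the origin of
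\[
\p_1^n+\sum_{j\ge2}x_1^{q+j-2}\,\p_2^{n-1}\p_j .
\]
This evaluation annihilates $\fm_q$. For this operator $X=n\p_1$, and at the origin $W_{q+j-2}$ is a nonzero multiple of $\p_j$ for $2\le j\le d$. So the coefficient of $\p_1^{q+d-1}$ in $\ell(I)$ is not in $\fm_q$. \qed

Over a ring of functions, the bracket condition may fail on a part of the domain only. For holomorphic symbols we can say exactly when this destroys completeness.

\paragraph{Theorem 4} Let $K$ be the ring of holomorphic functions on a domain $\Omega\subset\mathbb C^d$. Let $\Sigma$ be the set of points where the iterated brackets of the polar fields do not span $\mathbb C^d$. The following are equivalent:
\begin{itemize}
\item[(a)] $\Sigma$ is empty or has codimension at least two;
\item[(b)] on every simply connected subdomain, any two holomorphic operators (\ref{A}) on which $\cI_\sigma$ agrees are related by $\tilde A=e^{-\vp}Ae^\vp$ with holomorphic $\vp$.
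\end{itemize}

\pf The set $\Sigma$ is the common zero set of the determinants $\Delta=\det(Y_1,\dots,Y_d)$ of iterated brackets. Every invariant over the fraction field of $K$ is a multiple of an invariant over $K$. If $\Sigma=\Omega$, then (b) fails by Lemma 5, on any ball where $A_0$ is holomorphic. So let $\Sigma\ne\Omega$. Then Theorem 3 applies over the fraction field. Operators with equal invariants are therefore related by a unique closed meromorphic $u$.

The functions $\pair{X_\beta}u=\tilde a_\beta-a_\beta$ are holomorphic. By (\ref{closed}), so is $\pair Yu$ for every iterated bracket $Y$. Thus $u$ is holomorphic outside $\Sigma$. Under (a) it extends holomorphically across $\Sigma$, and then it is exact. This proves (b).

If (a) fails, take a point near which $\Sigma$ is a smooth hypersurface. For a polar field $X$,
\[
X\Delta=(\operatorname{div}X)\Delta+\sum_i\det(Y_1,\dots,[X,Y_i],\dots,Y_d).
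\]
So all $X^k\Delta$ vanish on $\Sigma$. If $X$ were transversal to $\Sigma$ somewhere, every $\Delta$ would vanish identically. Hence the polar fields are tangent to $\Sigma$. Their span at a point consists of the contractions of the tensor $\sigma$ with $n-1$ covectors and their sums, so it does not depend on coordinates. In local coordinates with $\Sigma=\{x_d=0\}$, tangency means that $x_d$ divides $\sigma_\alpha$ whenever $\alpha_d>0$. Thus $\sigma$ is the symbol of an operator $A=A'+x_dB$, where $A'$ does not contain $\p_d$. The operator
\[
\tilde A=x_d^{-1}A\circ x_d=A'+B\circ x_d
\]
is holomorphic and has the same invariants as $A$. The unique $u$ relating them is $dx_d/x_d$, which has a pole. So (b) fails. \qed

\section{Hierarchy of invariants}

Lemma 5 shows that polynomial invariants cannot classify all operators. We now allow denominators and finitely many cases, and make no assumption on the operator.

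Let $A$ have order at most $n$ over a differential field $K$. We build a list $S$ of first order operators with linearly independent symbols. Start with the empty list and $M_n=A$. For $k=n,n-1,\dots,1$ do the following.
\begin{enumerate}
\item Go through the $P_\beta(M_k)$, $|\beta|=k-1$, in lexicographic order. Append each one whose symbol is not in the span of the symbols already listed.
\item By Lemma 1, the symbol of degree $k$ of $M_k$ is a unique form $\tau_k$ in the listed symbols. Put $M_{k-1}=M_k-\tau_k(S)$, with factors in the order of the list. This operator has order at most $k-1$.
\end{enumerate}
Then, as long as some commutator of two members has its symbol outside the span of the listed symbols, append the first such commutator. The final list has $r\le d$ members, and its symbols span a space closed under brackets. Row reduction turns the list into operators
\[
\nabla_i=T_i+p_i,\qquad i=1,\dots,r,
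\]
where the $T_i$ are the reduced echelon basis of this space. As in (\ref{T}), the $T_i$ commute. The operator $A=\sum_k\tau_k(S)+M_0$ lies in the ring generated by $K$ and the $T_i$. This ring has the $K$-basis $T^\nu$, and hence also the basis $\nabla^\nu$. So we may define $c_\nu$ and $F_{ij}$ by
\begin{equation}\label{hier}
A=\sum_{|\nu|\le n}c_\nu\nabla^\nu,\qquad F_{ij}=T_ip_j-T_jp_i .
\end{equation}

\paragraph{Theorem 5} Two LPDOs of order at most $n$ are equivalent if and only if they have the same $T_i$, $c_\nu$ and $F_{ij}$. For given $n$ and $d$, all operators fall into finitely many gauge invariant classes, defined by differential polynomial equations and inequations over $\QQ$. On each class these invariants are fixed rational functions of the coefficients and their derivatives.

\pf The construction is not affected by extension of the field, and all its choices depend on symbols only. By Lemma 1 and induction, it makes the same choices for $A^u$ as for $A$, and it produces $M_k^u$ and $\nabla_i^u$. So the $T_i$ and $c_\nu$ are unchanged. By (\ref{closed}), $F_{ij}$ changes by $\pair{[T_i,T_j]}u=0$.

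Conversely, let these data agree for $A$ and $\tilde A$. The differences $v_i=\tilde p_i-p_i$ satisfy $T_iv_j=T_jv_i$. Lemma 4 gives $\vp$ with $\tilde\nabla_i=\nabla_i^{d\vp}$, and then $\tilde A=A^{d\vp}$ by (\ref{hier}).

Finally, the construction consists of a bounded number of arithmetic operations, differentiations, and tests whether a minor formed from symbols vanishes. The possible outcomes of these tests define the classes. \qed

In two variables we can go further and give a \emph{basis}, that is, a complete system without relations. Here, by Lemma 1, the bracket condition over a field fails exactly when $\sigma$ is a multiple of the $n$-th power of a linear form. For all other symbols Theorem 3 gives a basis of $n(n+1)/2-1$ polynomial invariants.

In the remaining case we may write, exchanging $x$ and $y$ if necessary,
\[
A=\sigma_0T^n+\sum_{i+j<n}a_{ij}T^i\p_y^j,\qquad T=\p_x+t\p_y .
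\]
Order the pairs $(i,j)$ with $j\ge1$ first by $i+j$ and then by $j$. The \emph{type} of $A$ is the greatest such pair $(k,l)$ with $a_{kl}\ne0$. If there is none, the type is $0$. For $n\le3$, invariants of such operators were computed in \cite{SM}.

\paragraph{Theorem 6} The type is gauge invariant. An operator of type $(k,l)$ has a unique representation
\begin{equation}\label{par}
A=\sigma_0(T+p)^n+\sum_{i+j<n}c_{ij}(T+p)^i(\p_y+q)^j
\end{equation}
with $c_{n-1,0}=c_{k,l-1}=0$. In it, $c_{ij}=0$ for the pairs with $j\ge1$ greater than $(k,l)$. The remaining $c_{ij}$ and $F=q_x-(p-tq)_y$ form a complete system for this type, and they are subject only to $c_{kl}\ne0$. An operator of type $0$ is uniquely of the form $\sigma_0(T+p)^n+\sum_{i\le n-2}c_i(T+p)^i$, and the $c_i$ form a basis.

\pf For any $p,q$ there is a unique expansion (\ref{par}). The product $(T+p)^i(\p_y+q)^j$ is $T^i\p_y^j$ plus a combination of other $T^{i'}\p_y^{j'}$ with $i'\le i$, $j'\le j$. So the type may be read from the $c_{ij}$ as well as from the $a_{ij}$, and $c_{kl}=a_{kl}$. A gauge transformation only shifts $p$ and $q$ in (\ref{par}), so it preserves the type.

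We have $a_{n-1,0}=c_{n-1,0}+n\sigma_0p$, so the condition $c_{n-1,0}=0$ determines $p$. With this $p$, let $a'_{ij}$ be the coefficients of $A$ in the basis $(T+p)^i\p_y^j$. Besides $c_{k,l-1}$ itself, only the terms of (\ref{par}) with $i\ge k$ and $j\ge l$ contribute to $a'_{k,l-1}$. The only nonzero one among them is the term $(k,l)$. Hence
\[
a'_{k,l-1}=c_{k,l-1}+l\,a_{kl}\,q,
\]
and the condition $c_{k,l-1}=0$ determines $q$.

By uniqueness, the $c_{ij}$ are invariants and $\theta=(p-tq,q)$ changes to $\theta+u$. Completeness follows as in Theorem 3(i). Any prescribed values of the invariants with $c_{kl}\ne0$ are attained by (\ref{par}) with $q_x=F$ and $p=tq$, where $q$ is taken in an extension field. For type $0$ only $p$ occurs, and completeness follows by solving $T\vp=\tilde p-p$. \qed

For simple roots the basis can be chosen to extend the hierarchy of \cite{K}. Let $\sigma=\prod_{k=1}^n(\xi_1-\omega_k\xi_2)$, with distinct $\omega_k$ in the field $K$. We use BK-factorization \cite{BK} in the following form. If $B$ has order $k\ge2$, the coefficient of $\p_x^k$ is $1$, and $\omega$ is a simple characteristic root, then there is a unique decomposition
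\[
B=(\p_x-\omega\p_y+p)B'+C,
\]
where $C$ is an operator in $\p_y$ alone, of order at most $k-2$. The only division in its computation is by the derivative of the characteristic polynomial at $\omega$. Starting from $B_n=A$, we obtain
\[
B_k=L_kB_{k-1}+C_k\quad(n\ge k\ge2),\qquad B_1=L_1,\qquad L_k=\p_x-\omega_k\p_y+p_k .
\]
Define $\nabla_y=\p_y+\eta_2$, $\nabla_x=\p_x+\eta_1$ and functions $g_k,l_{kj}$ by
\begin{gather*}
\nabla_y=(\omega_2-\omega_1)^{-1}(L_1-L_2),\qquad\nabla_x=L_1+\omega_1\nabla_y,\\
L_k=\nabla_x-\omega_k\nabla_y+g_k,\qquad C_k=\sum_{j=0}^{k-2}l_{kj}\nabla_y^j .
\end{gather*}

\paragraph{Corollary 2} The $n(n-1)/2$ functions $l_{kj}$, together with $g_3,\dots,g_n$ and $[\nabla_x,\nabla_y]$, freely generate $\cI_\sigma$. The operator $A$ is a product of factors $\p_x-\omega_k\p_y+p_k$, in the order $k=n,\dots,1$, if and only if all $l_{kj}$ vanish.

\pf By uniqueness, the $L_k$ and $C_k$ are covariants. So the $g_k$ and $l_{kj}$ are invariants, and $\eta$ changes to $\eta+u$. Again by uniqueness, multiplying out is inverse to the passage from the $a_\alpha$ to $\eta$, $g_3,\dots,g_n$, $l_{kj}$. Both maps are given by differential polynomials over $K$, so these elements freely generate $R$. Now argue as at the end of the proof of Theorem 3. The last statement also follows from uniqueness. \qed

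Up to sign, the $l_{k,k-2}$ are the invariants of \cite{K} for this ordering of the roots. The other $l_{kj}$ are the semi-invariants of \cite{K}, made invariant by the use of $\nabla_y$ in place of $\p_y$. So one of the $n!$ orderings is enough, once $n-1$ further invariants are added.

\paragraph{Example 1} For $\p_x(\p_x-\p_y)(\p_x+\p_y+c)$ with constant $c$, all remainders vanish for all orderings, as in \cite[Example 2]{K}. With $(\omega_1,\omega_2,\omega_3)=(0,1,-1)$ we get $g_3=c$, which distinguishes these operators.

\section{Further examples}

\paragraph{Example 2} Consider the Tricomi operators
\[
y\p_x^2+\p_y^2+a\p_x+b\p_y+c .
\]
Their characteristic roots collide on the line $y=0$, where the polar fields become dependent. However,
\[
[\,2\p_y+b,\ 2y\p_x+a\,]=4\p_x+2a_y-2yb_x,
\]
so Theorem 3(i) applies over $\QQ[y]$, with $\theta_1=(a_y-yb_x)/2$ and $\theta_2=b/2$. We find $c_{01}=0$ and
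\begin{gather*}
c_{10}=a-2y\theta_1,\qquad F=\p_x\theta_2-\p_y\theta_1,\\
c_{00}=c-y(\p_x\theta_1+\theta_1^2)-\p_y\theta_2-\theta_2^2-c_{10}\theta_1 .
\end{gather*}
The elements $\eta_1=\theta_1+c_{00}$, $\eta_2=\theta_2$ and $a-2y\eta_1$ are free generators of $R$. Hence $\cI_\sigma$ is freely generated by
\[
J=c_{10}-2yc_{00},\qquad G=F-\p_yc_{00}.
\]
Two smooth Tricomi operators on a simply connected domain are thus related by a smooth gauge transformation if and only if they have the same $J$ and $G$. The domain may cross the line $y=0$.

\paragraph{Example 3} For the Keldysh symbol $\xi_1^2+y\xi_2^2$ the polar fields are tangent to $y=0$. Off this line, conjugation by $y$ takes $\p_x^2+y\p_y^2$ to $\p_x^2+y\p_y^2+2\p_y$. So these operators have the same polynomial invariants. The only form relating them is $dy/y$, and no smooth gauge transformation does so near the line.

\paragraph{Example 4} In three variables, over $K=\QQ(x_1,x_2,x_3)$, compare
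\[
\xi_1^2+(\xi_2+x_1\xi_3)^2\qquad\text{and}\qquad\xi_1^2+\xi_2^2 .
\]
At every point these forms are linearly equivalent. For the first, $[\p_1,\p_2+x_1\p_3]=\p_3$, so four invariants generate $\cI_\sigma$, and no three polynomial invariants are complete. For the second, $\cI_\sigma$ is neither finitely generated nor complete. Thus no pointwise algebraic condition on the symbol can replace the bracket condition.

\paragraph{Example 5} For $\p_x^2+a\p_x+b\p_y+c$ put $h=c-a^2/4-a_x/2$. If $b\ne0$, Theorem 6 gives the basis $b$, $F=(h/b)_x-a_y/2$; compare the semi-invariant of Ibragimov \cite{I}. If $b=0$, the basis is $h$. The polynomials $b$ and $b^2F$ classify the operators with $b\ne0$. Nevertheless, by Theorem 2, no finite set generates all polynomial invariants of this class.

\section{Summary}

Over a differential field, Theorem 1 extends with polynomial invariants exactly to the symbols satisfying the bracket condition, and the same condition is equivalent to finite generation. For these symbols a basis of $N-1$ invariants exists in two variables, while in three or more variables at least $N$ polynomial invariants are needed. All other operators are classified by the hierarchy of Theorem 5. Theorems 3 and 6 give a basis for every bivariate symbol of order $n\ge2$, so both questions of \cite{K} quoted in the Introduction are answered.

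We have not considered changes of independent variables or Darboux--Laplace transformations. Two questions on polynomial invariants remain. One is to describe an infinite generating set of $\cI_\sigma$ when the bracket condition fails. The other is to decide finite generation over rings of functions when it fails only on a proper subset, since Theorem 4 concerns completeness alone.

\end{document}
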